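\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\PR}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathbb U}
\newcommand{\TT}{\mathbb T}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\sC}{\mathscr C}
\newcommand{\cH}{\mathcal H}
\newcommand{\CM}{\mathrm{CM}_n}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\OP}{O_{\PR}}
\newcommand{\oP}{o_{\PR}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\eps}{\varepsilon}

\title{Critical percolation on the configuration model:\\
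One limit theorem for general degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the scaling limits of critical percolation on the configuration model under two conditions only: the maximal degree is negligible compared with the total degree, and the total degree of the vertices of degree at least three diverges. Along every subsequence on which the normalized largest degrees converge, the component sizes and surpluses converge, as a process in the percolation parameter, in the Skorohod topology. This covers the three known universality classes, the boundary exponents $\tau=2,3,4$, and degrees that follow no power law.

For $\tau\in(2,3)$, the result removes a technical hypothesis from a theorem of Dhara, van der Hofstad and van Leeuwaarden and answers their question about the evolution through the window. Up to a deterministic factor, the limit is an augmented multiplicative coalescent started from the hub weights. We also determine exactly when the sizes converge in $\ell^2$. For $\tau\in(2,3)$ they do not, contrary to the earlier statement, but they do once isolated edges are discarded.
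\end{abstract}

\section{Introduction}

In percolation on a finite graph, each edge is retained independently with probability $p$. For many graphs there is a range of $p$, the critical window, in which several large components of comparable size coexist and merge. Aldous \cite{A97} described this window for the complete graph by the excursions of a Brownian motion with parabolic drift, and its dynamics by the multiplicative coalescent. Aldous and Limic \cite{AL98} classified the versions of this coalescent that are defined for all real times. These are called eternal.

For the configuration model, the window has been studied one class of degree sequences at a time. Regular and bounded degrees were treated in \cite{NP10,R12}, and independent degrees in \cite{J14,CG23}. Dhara, van der Hofstad, van Leeuwaarden and Sen treated degrees with a finite third moment \cite{DHLS17} and power laws with exponent $\tau\in(3,4)$ \cite{DHLS20}, also at finitely many points of the window jointly. Dhara, van der Hofstad and van Leeuwaarden \cite{DHL} treated $\tau\in(2,3)$, where the critical probability tends to zero. Their main theorem concerns a single point of the window and needs an integral condition on the hub weights. They left the dynamics as their Open Problem~1. These three regimes are surveyed in \cite{H25}. Later work has turned to other models, such as bipartite configuration models \cite{C24}, scale-free graphs without multiple edges \cite{BDH} and graphs of preferential attachment type \cite{MS26}. For rank-one graphs with independent edges, general limit theorems are known \cite{AL98,BDW21}. We know of no such theorem for the configuration model, and we prove one here.

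\paragraph*{General degrees.} One formula gives the location and width of the window, and the scale of the components, for all degree sequences outside two degenerate cases. We assume no moment bound and no limiting degree distribution. The mean degree may diverge, and almost all vertices may have degree two.

\paragraph*{Evolution through the window.} We prove Skorohod convergence of the process of sizes and surpluses. Either the limiting sizes form an eternal multiplicative coalescent, or they form a rescaled and time-changed multiplicative coalescent started from a square-summable vector. The case $\tau\in(2,3)$ is of the second kind.

\paragraph*{The topology.} The sizes always converge in $\ell^q$ for $q>2$. They converge in $\ell^2$ precisely for limits of the first kind. For the second kind, we compute the contribution of the small components to the sum of squares. This shows that the topology in \cite[Theorem~1]{DHL} needs a correction, which we supply; see Remark~\ref{rem:DHL}.

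\paragraph*{Methods.} We first percolate at the upper end of the parameter range, using an observation of Fountoulakis \cite{F07} and a sandwich like that in \cite{DHL}. We then explore the resulting graph by Prim's algorithm, so that the components at all smaller parameters are intervals of one ordering. This idea is due to Broutin and Marckert \cite{BM16}, who used it on the complete graph. In our setting Prim's order is exactly size-biased, and after the first step it meets only boundedly many cycles on the relevant scale. The resulting walk is analyzed with exponential clocks as in \cite{A97,AL98}. Small components are controlled by the size-biasing idea of \cite{A97}.

\paragraph*{Organization of the paper.} Section~\ref{sec:results} states and discusses the results. Section~\ref{sec:limit} studies the limiting excursions. Section~\ref{sec:window} proves the general theorems, and Section~\ref{sec:sf} treats the scale-free regime.

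\section{Main results}\label{sec:results}

\subsection{The model and its scales}

Let $\bd=\bd_n$ be a sequence of integers $d_1\ge\dots\ge d_n\ge0$ with even sum, and put $d_i=0$ for $i>n$. The multigraph $\CM(\bd)$ is formed by giving $d_i$ half-edges to vertex $i$ and matching all half-edges uniformly. Each edge $e$ gets an independent uniform variable $U_e$ on $[0,1]$, and $\CM(\bd,p)$ retains the edges with $U_e\le p$. Write $(d)_k$ for the falling factorial. Suppressing the dependence on $n$, set
\[
\ell=\sum_i d_i,\qquad \sigma_k=\sum_i(d_i)_k,\qquad \nu=\frac{\sigma_2}{\ell},\qquad a=\sigma_3^{1/3},\qquad b=\frac{\ell}{a}.
\]

\begin{assumption}\label{ass}
As $n\to\infty$: (i) $a\to\infty$ and $b\to\infty$; (ii) $d_i/a\to c_i$ for every $i\ge1$.
\end{assumption}

Since $(d_1)_3\le\sigma_3\le d_1^2\ell$, part (i) says exactly that $\sum_id_i\ind{d_i\ge3}\to\infty$ and $d_1=o(\ell)$. Since $d_1\le a+2$, part (ii) can always be achieved by passing to a subsequence. By Fatou's lemma, $\sum_ic_i^3\le1$. Define
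\[
\kappa=1-\sum_ic_i^3,\qquad
t_*=\begin{cases}\sum_ic_i^2&\text{if }\kappa=0,\\ \infty&\text{if }\kappa>0.\end{cases}
\]
Then
\begin{equation}\label{eq:tstar}
\liminf_{n\to\infty}\sigma_2/a^2\ge t_*.
\end{equation}
For $\kappa=0$ this is Fatou's lemma. For $\kappa>0$ it follows from $d_{K+1}\sigma_2\ge\sum_{i>K}(d_i)_3\ge(\kappa+o(1))a^3$ and $c_{K+1}\to0$.

The position of $p\in(0,1]$ in the window, and the inverse function capped at one, are
\begin{equation}\label{eq:window}
t_n(p)=\frac{\sigma_2-\ell/p}{a^2},\qquad p_n(t)=\frac{\ell}{\max\{\ell,\ \sigma_2-ta^2\}}.
\end{equation}

\subsection{Topologies and limiting objects}

For $q\ge2$, let $\U_q$ be the set of countable multisets of points $(x,y)\in(0,\infty)\times\{0,1,\dots\}$ with $\sum(x^q+xy)<\infty$. Its metric is
\begin{equation}\label{eq:metric}
\mathrm d_q(z,z')=\inf\Big\{\Big(\sum_i|x_i-x_i'|^q\Big)^{1/q}+\sum_i|x_iy_i-x_i'y_i'|\Big\}.
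\end{equation}
The infimum is over all enumerations of $z$ and $z'$, each padded with infinitely many copies of $(0,0)$. For $q=2$, the expression in braces is the metric of \cite{BBW14,DHL}. The infimum is needed only when the limit has ties; see Remark~\ref{rem:order}.

A component $\sC$ has $|\sC|$ vertices, $e(\sC)$ edges and surplus $\SP(\sC)=e(\sC)-|\sC|+1$. Vertices of degree zero are omitted from all lists of components and all sums over components. Let $\bZ_n[p]$ be the multiset of pairs $(|\sC|/b,\SP(\sC))$ over the components of $\CM(\bd,p)$, and let $\bZ_n(t)=\bZ_n[p_n(t)]$.

Let $B$ be a standard Brownian motion, let $\xi_i$ be exponential with rate $c_i$ (infinite if $c_i=0$), and let $\Pi$ be a unit-rate Poisson process on $(0,\infty)^2$, all independent. As in \cite{AL98}, set
\begin{equation}\label{eq:W}
W_t(s)=\sqrt\kappa B(s)+ts-\frac{\kappa s^2}{2}+\sum_ic_i\big(\ind{\xi_i\le s}-c_is\big).
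\end{equation}
Put $I_t(s)=\inf_{[0,s]}W_t$ and $R_t=W_t-I_t$. The function $I_t$ is continuous, because $W_t$ has no negative jumps. An \emph{excursion} at time $t$ is a maximal interval $E$ of positive length $|E|$ on which $I_t$ is constant. Its \emph{marks} are the points $(s,y)\in\Pi$ with $s\in E$ and $y\le R_t(s)$, and $N_t(E)$ is their number. For $t<t_*$, define
\[
\bZ(t)=\big\{(|E|,N_t(E)):E\text{ is an excursion at time }t\big\}.
\]
Throughout, $1/(t_*-t)$ means $0$ if $t_*=\infty$.

\subsection{Results in the critical window}

\begin{theorem}[Sizes and surpluses through the window]\label{thm:main}
Suppose that Assumption~\ref{ass} holds. Let $q>2$, or let $q=2$ and $t_*=\infty$.
\begin{enumerate}[\rm(i)]
\item If $\bar p_n\in(0,1]$ and $t_n(\bar p_n)\to t\in(-\infty,t_*)$, then $\bZ_n[\bar p_n]\dto\bZ(t)$ in $\U_q$.
\item If $-\infty<T_0<T<t_*$ and $T\le\liminf_nt_n(1)$, then
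\[
(\bZ_n(t))_{t\in[T_0,T]}\dto(\bZ(t))_{t\in[T_0,T]}
\]
in the Skorohod $J_1$-topology on $\mathbb D([T_0,T],\U_q)$. The limit is almost surely continuous at each fixed $t$.
\end{enumerate}
\end{theorem}

The condition $T\le\liminf t_n(1)$ only says that $T$ can be reached with $p\le1$. By \eqref{eq:tstar}, it holds for all $T<t_*$ if $\nu\to\infty$, or if $t_*=\infty$ and $\liminf\nu>1$. Taking $\bar p_n=1$ in (i) covers critical configuration models without percolation.

\begin{theorem}[Number of connected pairs]\label{thm:pairs}
In the setting of Theorem~\ref{thm:main}{\rm(i)}, and jointly with that convergence, the components of $\CM(\bd,\bar p_n)$ satisfy
\[
\frac1{b^2}\sum_{\sC}|\sC|(|\sC|-1)\dto\sum_{(x,y)\in\bZ(t)}x^2+\frac1{t_*-t}.
\]
The sequence $\bZ_n[\bar p_n]$ converges in distribution in $\U_2$ if and only if $t_*=\infty$.
\end{theorem}

When $t_*=\infty$, the excursion lengths form an eternal multiplicative coalescent as $t$ varies \cite{AL98,L19,MR17}. We now describe the other case. For a square-summable sequence $\vartheta$ of nonnegative weights, let $\mathbb G_\vartheta(u)$, $u\ge0$, be the following multigraph on $\{i:\vartheta_i>0\}$. It starts empty. Edges between $i\ne j$ arrive at rate $\vartheta_i\vartheta_j$, and loops at $i$ at rate $\vartheta_i^2/2$, as independent Poisson processes. Let $\mathbf A_\vartheta(u)$ be the multiset of pairs $(\sum_{i\in\sC}\vartheta_i,\SP(\sC))$ over its components. The surplus of an infinite component is the supremum over its finite connected subgraphs. This is the augmented multiplicative coalescent of \cite{BBW14}, started from $\vartheta$ with no surplus.

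\begin{theorem}[The limit when $t_*<\infty$]\label{thm:ident}
If $t_*<\infty$, then $(\bZ(t_*-1/u))_{u>0}$ has the finite-dimensional distributions of $(\{(ux,y):(x,y)\in\mathbf A_c(u)\})_{u>0}$.
\end{theorem}

For finitely many weights, encodings of this kind are due to Limic \cite{L19} and, with surplus, to Corujo and Limic \cite{CL23}. We deduce Theorem~\ref{thm:ident} directly from Theorem~\ref{thm:main}.

\begin{theorem}[Scale-free degrees]\label{thm:sf}
Suppose that $\nu\to\infty$, $d_1=o(\ell)$, and $d_i/\sqrt{\sigma_2}\to\vartheta_i$ for all $i$, where $\sum_i\vartheta_i^2=1$. Let
\[
\mathbf A_n(\lambda)=\Big\{\Big(\frac{\sqrt{\sigma_2}}{\lambda\ell}|\sC|,\ \SP(\sC)\Big):\sC\text{ is a component of }\CM(\bd,\lambda/\nu)\Big\}.
\]
For $0<\lambda_0<\lambda_1<\infty$ and $q>2$, the process $\mathbf A_n$ converges in distribution in $\mathbb D([\lambda_0,\lambda_1],\U_q)$ to a c\`adl\`ag version of $\mathbf A_\vartheta$. For $q=2$, convergence fails at every fixed $\lambda$. It holds for $q=2$, as a process, if the components with at most two vertices are omitted.
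\end{theorem}

\begin{remark}[Ordered vectors]\label{rem:order}
If $\kappa>0$ or $\sum_ic_i=\infty$, the excursion lengths at a fixed time are almost surely distinct, by Lemma~\ref{lem:outside}(b). At such a limit, convergence in $\mathrm d_q$ matches the largest points in order and makes the tails uniformly small. The fixed-time statements then hold for the vectors ordered by decreasing size, without the infimum in \eqref{eq:metric}.
\end{remark}

\begin{remark}[Comparison with \cite{DHL}]\label{rem:DHL}
With $\alpha=1/(\tau-1)\in(1/2,1)$, the assumptions of \cite{DHL} include $\ell\sim\mu n$, the convergence $n^{-\alpha}\bd\to\theta$ in $\ell^2$, the condition $\theta\notin\ell^1$, and an integral condition on $\theta$. The first two already give the hypotheses of Theorem~\ref{thm:sf}, with $\vartheta=\theta/\|\theta\|_2$. For fixed $\lambda$, our limit is theirs after a linear change of scale in \eqref{eq:W}. The dynamics confirm their heuristic that components merge according to their hub weights while also absorbing vertices of degree one. The absorption produces exactly the factor $\lambda$.

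Theorem~1 of \cite{DHL} is stated for $q=2$ with only isolated vertices omitted, and in this form it cannot hold. The percolated graph has order $b^2$ edges, and most of them are isolated edges. The tightness argument in \cite[Section~4.2.2]{DHL} uses $|\sC|-2\ge|\sC|/4$, which fails for $|\sC|=2$. Theorem~\ref{thm:sf} shows that these components are the only obstruction.
\end{remark}

\subsection{Discussion}

\paragraph*{Power laws.} Take $d_i=\lfloor(Kn/i)^\alpha\rfloor$ with $\alpha=1/(\tau-1)$, adjusted for parity, and with $K$ so large that $\liminf\nu>1$. Up to constants, the scales are as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$\tau$&$1/\nu$&relative width $a^2/\sigma_2$&size $b$&limit\\\hline
$>4$&$1$&$n^{-1/3}$&$n^{2/3}$&$\kappa=1$\\
$4$&$1$&$n^{-1/3}(\log n)^{2/3}$&$n^{2/3}(\log n)^{-1/3}$&$\kappa=1$\\
$(3,4)$&$1$&$n^{2\alpha-1}$&$n^{1-\alpha}$&$\kappa=0$, $t_*=\infty$\\
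$3$&$1/\log n$&$1/\log n$&$n^{1/2}$&$\kappa=0$, $t_*=\infty$\\
$(2,3)$&$n^{1-2\alpha}$&$1$&$n^{1-\alpha}$&$\kappa=0$, $t_*<\infty$\\
$2$&$(\log n)/n$&$1$&$\log n$&$\kappa=0$, $t_*<\infty$
\end{tabular}
\end{center}
In the last four rows, $c_i$ is proportional to $i^{-\alpha}$.

\paragraph*{The ends of the window.} Suppose that $\liminf t_n(1)>-\infty$. The largest component has size $\oP(b)$ if $t_n(\bar p_n)\to-\infty$, and its size divided by $b$ diverges in probability if $\liminf t_n(\bar p_n)\ge t_*$. By monotonicity and Theorem~\ref{thm:main}, it suffices to check the corresponding claims for $\bZ(t)$. As $t\to-\infty$, the excursions of length at least $\delta$ are nested in a fixed interval $[0,S]$, and the existence of one forces $|t|\delta\le2\sup_{[0,S]}|W_0|$. If $t_*=\infty$, then for each $S$ the function $I_t$ is constant on $[1,S]$ for large $t$. If $t_*<\infty$, the excursion containing $\xi_1$ has length at least $c_1/(t_*-t)$.

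\paragraph*{What is not covered.} If $a$ stays bounded, all but boundedly many vertices have degree at most two, and the graph essentially consists of paths and cycles. If $a\to\infty$ and $b$ stays bounded, then $p_n(t)\ell=O(1)$ for $t<t_*$, so only $\OP(1)$ edges survive. These are the two cases excluded by Assumption~\ref{ass}(i). We do not treat uniform simple graphs, or the metric structure of the components \cite[Open Problem~2]{DHL}.

\section{Excursions of the limiting process}\label{sec:limit}

Let $\mathcal N_i$ be independent Poisson processes of rates $c_i$ with first points $\xi_i$. Let $(\mathscr F_s)$ be the usual filtration generated by these processes and $B$. We compare $W_t$ with the L\'evy process
\[
L_t(s)=\sqrt\kappa B(s)+ts+\sum_ic_i(\mathcal N_i(s)-c_is),
\]
as is done in \cite{DHL}. The series is an $L^2$-martingale and converges locally uniformly. The difference $L_t(s)-W_t(s)=\kappa s^2/2+\sum_ic_i(\mathcal N_i(s)-1)_+$ is nondecreasing in $s$ and has mean at most $s^2/2$.

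If $t_*=\infty$, then $L_t$ has unbounded variation, and Rogozin's theorem gives
\begin{equation}\label{eq:rogozin}
\limsup_{h\downarrow0}L_t(h)/h=\infty,\qquad\liminf_{h\downarrow0}L_t(h)/h=-\infty\qquad\text{a.s.}
\end{equation}
If $t_*<\infty$, then $L_t$ has bounded variation, and $L_t(h)/h$ tends almost surely to the drift $t-t_*$. See \cite[Theorems~47.1 and~43.20]{Sato}. For $t<t_*$, in both cases $L_t$ takes negative values immediately. Hence $I_t(s)<0$ for all $s>0$.

By monotone convergence, $\E W_t(s)/s\to t-t_*<0$ as $s\to\infty$, while $\Var W_t(s)\le s$. Hence $I_t(s)\to-\infty$ almost surely. By monotonicity, both properties hold for all $t<t_*$ simultaneously. Every excursion is therefore a compact interval $[l,r]\subset(0,\infty)$, and its maximality gives
\begin{equation}\label{eq:ends}
R_t(l-)=R_t(r)=0.
\end{equation}

\subsection{Dependence on the parameter}

Two kinds of \emph{event} can make $\bZ$ jump at time $t$. A \emph{contact} is an interior point $v$ of an excursion with $R_t(v-)=0$. An \emph{activation} is a point $(s,y)\in\Pi$ with $t=\inf\{t':R_{t'}(s)\ge y\}$. Note that
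\[
R_t(s)=\sup_{v\le s}\{W_0(s)-W_0(v)+t(s-v)\}
\]
is continuous and nondecreasing in $t$.

\begin{lemma}[One event at a time]\label{lem:events}
Almost surely, there is at most one event at each time $t<t_*$. At a fixed $t<t_*$, there is almost surely none.
\end{lemma}

\begin{proof}
Fix $T<t_*$ and $s_0\ge0$, and let $\chi\le T$ be a real $\mathscr F_{s_0}$-measurable random variable. We claim that almost surely $W_\chi$ has no contact in $(s_0,\infty)$.

If $v>s_0$ is a contact, there are rationals $s\in(s_0,v)$ and $\delta>0$ such that $I_\chi$ is constant on $[s,v+\delta]$. For $\eps>0$, consider the finite stopping time
\[
\rho=\inf\{s'\ge s:W_\chi(s')<I_\chi(s)+\eps\}.
\]
On the event just described, $\rho\le v$, and so $W_\chi(\rho+h)-W_\chi(\rho)\ge-\eps$ for all $h\le\delta$. The increments of $L_T$ dominate those of $W_\chi$. By the strong Markov property, this event therefore has probability at most $\PR(\inf_{[0,\delta]}L_T\ge-\eps)$, which tends to $0$ with $\eps$. A union over $s$ and $\delta$ proves the claim. Taking $\chi$ constant and $s_0=0$ excludes contacts at a fixed time.

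Now let $v$ be a contact at some time $t\le T$. Choose rationals $s_1<s_2<v<s_3$ in its excursion. Then $t$ is a zero of
\[
t'\longmapsto\inf_{[s_2,s_3]}W_{t'}-\inf_{[0,s_1]}W_{t'}.
\]
This continuous function increases with slope at least $s_2-s_1$. It thus has a unique zero $\chi(s_1,s_2,s_3)$, which is $\mathscr F_{s_3}$-measurable. In particular, only countably many times have a contact. Apply the claim to all the variables $\chi(s_1,s_2,s_3)\wedge T$. It follows that $W_t$ has no contact after $s_3$. Since $s_3$ can be arbitrarily close to $v$, no time has two contacts.

Finally, condition on $W$. A point activated at time $t$ lies on the graph of $R_t$, which has Lebesgue measure zero. Hence the finite activation times are almost surely distinct and avoid any given countable set.
\end{proof}

Split an excursion at its contact, if it has one, and call the resulting one or two closed intervals its \emph{pieces}. For a piece $F$ at time $t$, let $N_{t-}(F)$ count the marks over $F$ that were activated strictly before $t$. Let $\bZ(t-)$ be the multiset of pairs $(|F|,N_{t-}(F))$. Section~\ref{sec:process} confirms that this is the left limit of $\bZ$.

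\begin{lemma}[One-sided limits]\label{lem:sides}
Almost surely, the following hold for all $t<t_*$.
\begin{enumerate}[\rm(a)]
\item Each excursion $E$ at time $t$ lies in an excursion $E'$ at any time $t'\in(t,t_*)$. As $t'\downarrow t$, we have $E'\downarrow E$, and eventually $N_{t'}(E')=N_t(E)$.
\item For $t'<t$ close to $t$, each piece $F$ at time $t$ contains an excursion $F'$ at time $t'$. It can be chosen so that, as $t'\uparrow t$, we have $|F'|\to|F|$, and eventually $N_{t'}(F')=N_{t-}(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $I_t$ is constant on $[s,s']$ if and only if
\begin{equation}\label{eq:flat}
\inf_{[s,s']}W_t-\inf_{[0,s]}W_t\ge0.
\end{equation}
The left side is continuous and nondecreasing in $t$. This gives the assertions about intervals in (a).

If $[s,s']$ lies in the interior of a piece, then \eqref{eq:flat} is strict, so it persists for $t'$ near $t$. If $v$ is a contact at time $t$ and $t'<t$, then $W_{t'}(v-)\le I_{t'}(v-h)-(t-t')h$ for small $h>0$. Thus $v$ is interior to no excursion at time $t'$. This gives the assertions about intervals in (b).

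Almost surely, no point of $\Pi$ lies over a jump time of $W$. A mark $(s,y)$ therefore has $R_t(s-)=R_t(s)>0$, so $s$ is interior to a piece. For any $T<t_*$, only finitely many points of $\Pi$ lie below $R_T$ over a bounded interval. The assertions about marks follow.
\end{proof}

\subsection{Excursion lengths at a fixed time}

Fix $t<t_*$ and put $H(y)=\inf\{s:I_t(s)=-y\}$. Call $y>0$ \emph{regular} if almost surely there is no excursion at level $-y$. The monotone process $H$ has at most countably many fixed discontinuities, so all but countably many $y$ are regular.

\begin{lemma}\label{lem:outside}
\begin{enumerate}[\rm(a)]
\item For regular $y$, almost surely $H(y)-\sum_{E\subset[0,H(y)]}|E|=y/(t_*-t)$.
\item If $\kappa>0$ or $\sum_ic_i=\infty$, the excursion lengths are almost surely distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $t_*<\infty$, then $W_t(s)=\sum_ic_i\ind{\xi_i\le s}-(t_*-t)s$. Every jump time lies in an excursion. By \eqref{eq:ends}, the jumps in an excursion $E$ add up to $(t_*-t)|E|$. The formula follows from $W_t(H(y))=-y$.

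Suppose that $t_*=\infty$. By \eqref{eq:rogozin}, time reversal and Fubini's theorem, almost surely
\[
\limsup_{h\downarrow0}\frac{L_t(s)-L_t((s-h)-)}{h}=\infty\quad\text{for almost every }s.
\]
The monotone function $L_t-W_t$ has a finite derivative almost everywhere. Hence $R_t(s)>0$ for almost every $s$, and the complement of the excursions is null.

(b) Suppose that $E_1$ precedes $E_2=[l,r]$ and has the same length. Choose a rational $s\in(l,r)$. Then $W_t(s+h)=I_t(s)$ for $h=l+|E_1|-s>0$, and $h$ belongs to a countable family of $\mathscr F_s$-measurable variables. It is thus enough to show that, given $\mathscr F_s$, the increment $W_t(s+h)-W_t(s)$ has no atom for any $h>0$.

This is clear if $\kappa>0$. Otherwise, up to a constant, the increment is a convergent series of independent two-valued variables indexed by $\{i:\xi_i>s\}$. By P.~L\'evy's theorem \cite{Levy}, a convergent series of independent discrete variables has an atom only if the product of their largest atoms is positive. Here the product is zero, because $\sum_ic_i\ind{\xi_i>s}=\infty$ almost surely.
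\end{proof}

\section{Scaling limits in the critical window}\label{sec:window}

We first reduce to a graph that is itself critical, and then explore it. Sections~\ref{sec:explore} and~\ref{sec:surplus} describe the components found in the first $O(b)$ steps. Section~\ref{sec:small} controls the others, and Section~\ref{sec:process} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:pairs}. As the limit is specified, we may pass to subsequences freely. The \emph{iterated limit} always means $n\to\infty$ followed by $\delta\downarrow0$.

\subsection{Reduction to a critical degree sequence}

\begin{lemma}[Percolated degrees]\label{lem:reduce}
Under Assumption~\ref{ass}, let $p\in(0,1]$ depend on $n$, with $T_n:=t_n(p)\to T\in(-\infty,t_*)$. Put $A=pa$. Then $A\to\infty$ and $A=O(b)$. Moreover, the ordered degree sequence $\tilde\bd$ of $\CM(\bd,p)$ satisfies, in probability,
\[
\frac{\tilde\ell}{Ab}\to1,\qquad\frac{\tilde\sigma_3}{A^3}\to1,\qquad\frac{\tilde\sigma_2-\tilde\ell}{A^2}\to T,\qquad\frac{\tilde d_i}{A}\to c_i.
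\]
\end{lemma}

\begin{proof}
By \eqref{eq:window}, $p^2\sigma_2-p\ell=T_nA^2$ and $b/A=\sigma_2/a^2-T_n$. Hence \eqref{eq:tstar} gives $A=O(b)$, and then $p\sigma_2/\ell=1+T_nA/b=O(1)$. For every real $z$,
\[
z(z-p)+(2-p)(1-z)-(1-p)=(z-1)^2\ge0.
\]
Take $z=p(d_i-1)$, multiply by $pd_i$ and sum over $i$. This gives
\begin{equation}\label{eq:key}
p(1-p)\ell\le A^3+2|T_n|A^2.
\end{equation}
If $p>1/2$, then $A>a/2$. If $p\le1/2$, then \eqref{eq:key} gives $b/2\le A^2+2|T_n|A$. So $A\to\infty$, and $p(1-p)\ell=O(A^3)$.

By symmetry, the retained half-edges form a uniform subset of size $2\,\mathrm{Bin}(\ell/2,p)$. Realize this subset by giving the half-edges independent uniform ranks and taking those of smallest rank. Put
\[
p^-=p-A^{7/4}/\ell,\qquad p^+=\min\{1,\ p+A^{7/4}/\ell\}.
\]
Then $p^\pm/p\to1$ and $p^\pm(1-p^\pm)\ell=O(A^3)$. By Chebyshev's inequality, with high probability the subset contains all half-edges of rank at most $p^-$ and none of rank above $p^+$. Each of $\tilde\ell$, $\tilde\sigma_2$, $\tilde\sigma_3$ and $\tilde d_i$ is monotone in the subset. It therefore suffices to estimate them for independent degrees $D_i\sim\mathrm{Bin}(d_i,p')$, where $p'=p^\pm$.

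Direct computation gives
\begin{align*}
\Var\,(D_i)_2&=4(d_i)_3p'^3(1-p')+2(d_i)_2p'^2(1-p'^2),\\
\Var\,(D_i)_3&\le9(d_i)_5p'^5+18(d_i)_4p'^4+6(d_i)_3p'^3.
\end{align*}
Since $p'\sigma_2=O(\ell)$ and $p'd_1=O(A)$, these sum to $O(A^3)$ and $O(A^5)$ respectively. Therefore
\[
\sum_iD_i=p\ell+\OP(A^{7/4}),\quad\sum_i(D_i)_2=p^2\sigma_2+\OP(A^{7/4}),\quad\sum_i(D_i)_3=A^3+\oP(A^3).
\]
This proves the first three limits. The boundedly many vertices with $d_i>\delta a$ have $D_i/A-d_i/a\to0$ in probability. For the others, $\sum\E(D_i)_4\le(\delta+o(1))A^4$, so the maximum of their $D_i/A$ tends to zero in the iterated limit. This proves the last limit.
\end{proof}

Given $\tilde\bd$, the graph $\CM(\bd,p)$ is a configuration model \cite{F07}: by symmetry, the retained half-edges are matched uniformly. For Theorem~\ref{thm:main}(ii), take $p=p_n(T)$, so that $T_n=T\wedge t_n(1)\to T$. Call $t_n(U_e)$ the \emph{birth time} of a retained edge $e$. Given the retained graph, the birth times are independent, with distribution function $(1+(T_n-t)_+A/b)^{-1}$. For the fixed-time statements, take $p=\bar p_n$ and add artificial birth times given by the same formula with $T$ in place of $T_n$.

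We now condition on $\tilde\bd$, along a subsequence on which the limits in Lemma~\ref{lem:reduce} hold almost surely. Its scales satisfy $\tilde a\sim A$ and $\tilde b\sim b$. Dropping the tildes, we may assume the following for the rest of Section~\ref{sec:window}.

\begin{assumption}[Critical setting]\label{ass:crit}
Assumption~\ref{ass} holds, $a=O(b)$, and $(\sigma_2-\ell)/a^2\to T<t_*$. The edges of $G=\CM(\bd)$ have independent birth times with a continuous distribution function $\pi_n$ such that $\pi_n(T)=1$ and
\begin{equation}\label{eq:birth}
\frac ba\Big(\frac1{\pi_n(t)}-1\Big)\to T-t\qquad(t\le T).
\end{equation}
\end{assumption}

From now on, $G_t$ is the graph of the edges born by time $t$, and $\bZ_n(t)$ refers to its components. In particular, $G_T=G$.

\subsection{Exploration in Prim's order}\label{sec:explore}

\begin{algo}
A half-edge is \emph{unchecked}, \emph{pending} or \emph{dead}. Initially all are unchecked. Step $k\ge1$ has two parts.
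\begin{itemize}
\item[(S1)] If some half-edge is pending, take the one with the smallest label, reveal its partner $f_k$, and declare both dead. Otherwise choose $f_k$ uniformly among the unchecked half-edges, leave it unchecked, and call $k$ a \emph{root step}. Let $v_k$ be the vertex of $f_k$.
\item[(S2)] \emph{Check} the unchecked half-edges of $v_k$ one at a time, in a fixed order. To check $g$, reveal whether it is matched to a pending half-edge, and to which one. If it is, both die, and their edge is called a \emph{back edge}. If it is not, $g$ becomes pending, and its \emph{label} is the birth time of its edge.
\end{itemize}
A half-edge that dies without having been pending receives an independent label with distribution function $\pi_n$. All processes below are frozen once every half-edge is dead.
\end{algo}

Given the history, the matching of the half-edges that are not dead is uniform, subject only to the condition that no two pending half-edges are matched. This follows by induction, since the birth times are independent of the matching. At the end of a step, the unchecked half-edges are exactly those of the undiscovered vertices. Symmetry now gives two facts.
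\begin{itemize}
\item[(E1)] Given the history, $f_k$ is uniform among the half-edges of the undiscovered vertices, and each new label has distribution function $\pi_n$. So $(v_k)$ is in size-biased order by degree, and the labels are independent of each other and of $(f_k)$.
\item[(E2)] If $U$ half-edges are unchecked just before a check, then the checked half-edge is matched to each given pending half-edge with probability $1/U$.
\end{itemize}
The laws in (E1) do not depend on the outcomes of the checks. We may therefore sample the collection $\cH_n$ of all $f_k$ and all labels in advance, and (E2) also holds conditionally on $\cH_n$.

Let $P_t$ be the current number of pending half-edges with label at most $t$, and let $P_t(k)$ be its value after step $k$. If $P_t(k)=0$, no edge of $G_t$ leaves $\{v_1,\dots,v_k\}$. If $P_t(k)>0$, then $v_{k+1}$ is joined to this set in $G_t$. Hence the components of $G_t$ are the sets $\{v_{k+1},\dots,v_{k'}\}$, where $k<k'$ are consecutive zeros of $P_t(\cdot)$. We call $(k/b,k'/b]$ the \emph{range} of such a component. Its surplus is the number of back edges born by time $t$ that are found during its steps.

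Let $\beta(k)$ be the number of back edges found in the first $k$ steps. Let $m_t(j)$ be the number of half-edges of $v_j$, other than $f_j$, with label at most $t$. Define
\begin{align*}
X_t(k)&=\sum_{j\le k}(m_t(j)-1),\qquad\underline X_t(k)=\min_{0\le j\le k}X_t(j),\\
Y_t(k)&=\sum_{j\le k}\Big(\ind{P_t(j-1)=0}+\ind{j\text{ is a root step and }f_j\text{ has label}\le t}\Big).
\end{align*}
The walk $X_t$ is determined by $\cH_n$, and $X_T(k)=\sum_{j\le k}(d_{v_j}-2)$. Also, $Y_T(k)$ is twice the number of components of $G$ started by step $k$.

\begin{lemma}[Approximate reflection]\label{lem:reflect}
For all $t\le T$ and $k\ge0$,
\[
0\le Y_t(k)+\underline X_t(k)\le2\beta(k)+2,\qquad-2\beta(k)\le P_t(k)-\big(X_t(k)-\underline X_t(k)\big)\le2.
\]
\end{lemma}

\begin{proof}
By construction, $P_t(k)=X_t(k)+Y_t(k)-D_t(k)$, where $D_t$ is nondecreasing and each back edge contributes at most $2$ to it. Since $P_t\ge0$, we have $Y_t(k)\ge Y_t(j)\ge-X_t(j)$ for $j\le k$. This gives both lower bounds. For $k\ge1$, let $j<k$ be the last zero of $P_t$ before $k$. Then $Y_t(k)\le Y_t(j)+2=D_t(j)-X_t(j)+2$, and $P_t(k)\le X_t(k)-X_t(j)+2$. This gives both upper bounds.
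\end{proof}

In particular, at every moment of the first $Sb$ steps, the number of pending half-edges is at most
\[
Q_S=2\max_{k\le Sb}|X_T(k)|+d_1+2.
\]

\begin{proposition}[Convergence of the exploration]\label{prop:walk}
For each $S>0$, we have $\E Q_S^2=O(a^2)$ and $\beta(\lfloor Sb\rfloor)=\OP(1)$. Jointly for countably many $t\le T$, in the $J_1$-topology,
\[
\Big(\frac{(X_t,P_t,Y_t)(\lfloor sb\rfloor)}{\pi_n(t)\,a}\Big)_{s\ge0}\dto(W_t,R_t,-I_t).
\]
\end{proposition}

\begin{proof}
Put $x_i=d_i/a$ and $y_i=(d_i-2)/a$. We have $\sum d_i(d_i-2)=\sigma_2-\ell$. The sums $\sum d_i(d_i-2)^2$ and $\sum d_i^2(d_i-2)$ equal $\sigma_3\mp(\sigma_2-\ell)$. Also, $d\le3|d-2|$ for integers $d\ne2$. Therefore
\begin{equation}\label{eq:sums}
\sum x_iy_i\to T,\qquad\sum x_iy_i^2\to1,\qquad\sum x_i^2y_i\to1,\qquad\sum x_i^2|y_i|=O(1).
\end{equation}
Moreover, $\sum x_i=b$ and $\sum x_i^2=2b/a+O(1)=o(b)$.

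Generate the size-biased order by independent exponential clocks $\xi_i^n$ of rates $x_i$. The number $V(s)$ of clocks that ring by time $s$ has mean $sb+o(b)$ and variance at most $sb$. By monotonicity, $V(s)/b\to s$ locally uniformly in probability. We have
\begin{equation}\label{eq:clock}
\frac{X_T(V(s))}a=s\sum_ix_iy_i+\sum_iy_i\big(\ind{\xi_i^n\le s}-x_is\big).
\end{equation}
Choose $K_n\to\infty$ so slowly that the part $i\le K_n$ of the last sum converges in law to the series in \eqref{eq:W}, and that $\sum_{i\le K_n}x_iy_i^2$ and $\sum_{i\le K_n}x_i^2y_i$ both tend to $\sum c_i^3$. The part $i>K_n$ is independent of it, and equals $M(s)-\int_0^sJ(h)\,\mathrm dh$, where
\[
M(s)=\sum_{i>K_n}y_i\big(\ind{\xi_i^n\le s}-x_i(s\wedge\xi_i^n)\big),\qquad J(h)=\sum_{i>K_n}x_iy_i\ind{\xi_i^n\le h}.
\]
Here $\max_{i>K_n}(x_i+|y_i|)\to0$. The martingale $M$ thus has vanishing jumps, and $\langle M\rangle(s)=\sum_{i>K_n}x_iy_i^2(s\wedge\xi_i^n)\to\kappa s$ in probability. By the martingale central limit theorem \cite[Theorem~7.1.4]{EK}, $M\dto\sqrt\kappa B$. By \eqref{eq:sums}, $\E J(h)\to\kappa h$ and $\Var J(h)\le h\sum_{i>K_n}x_i^3y_i^2\to0$, uniformly for bounded $h$. So \eqref{eq:clock} converges to $W_T$. Composing with the inverse of $V/b$, which tends to the identity, gives $X_T(\lfloor\cdot\,b\rfloor)/a\dto W_T$.

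The same decomposition with $K_n=0$, together with Doob's inequality, shows that the supremum of the absolute value of \eqref{eq:clock} over $[0,2S]$ is bounded in $L^2$. By Chernoff's bound, $\PR(V(2S)<Sb)$ is exponentially small in $b$. Since $|X_T|/a\le\ell/a=b$ always, we obtain $\E Q_S^2=O(a^2)$.

Now fix $t\le T$ and write $\pi=\pi_n(t)$. By \eqref{eq:birth}, $\pi$ is bounded away from zero and $1-\pi=O(a/b)$. Given $(v_j)$, the variables $m_t(j)$ are independent with laws $\mathrm{Bin}(d_{v_j}-1,\pi)$. The sum of their variances up to $k=\lfloor Sb\rfloor$ is at most $(1-\pi)(X_T(k)+k)=\OP(a)$. Kolmogorov's inequality gives, uniformly for $k\le Sb$,
\[
X_t(k)=\pi\big(X_T(k)-(1/\pi-1)k\big)+\oP(a).
\]
By \eqref{eq:birth}, the rescaled $X_t$ therefore converges to $W_T(s)-(T-t)s=W_t(s)$.

The first $k=\lfloor Sb\rfloor$ vertices have $X_T(k)+2k=\OP(b)$ half-edges. These steps thus contain $\OP(b)$ checks, during which $U=\ell(1-\oP(1))$. By (E2), $\E[\beta(k)\mid\cH_n]=\OP(bQ_S/\ell)=\OP(1)$. The convergence of $P_t$ and $Y_t$ now follows from Lemma~\ref{lem:reflect} and the $J_1$-continuity of the running infimum and of reflection.
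\end{proof}

For an excursion $E$ at time $t$ with midpoint $s$, let $\sC_n(t,E)$ be the component of $v_{\lceil sb\rceil}$ in $G_t$.

\begin{lemma}[Components and excursions]\label{lem:comp}
Fix $t\le T$, and suppose that the convergence in Proposition~\ref{prop:walk} holds almost surely. Then, almost surely, the range of $\sC_n(t,E)$ converges to $E$ for every excursion $E$. Moreover, for all $S,\delta>0$ and all large $n$, every component of $G_t$ with at least $\delta b$ vertices whose range meets $[0,S]$ is $\sC_n(t,E)$ for some $E$ that meets $[0,S]$ and has $|E|\ge\delta$.
\end{lemma}

\begin{proof}
The process $Y_t$ is constant on the steps of a component. So $I_t$ is constant on every subsequential limit of ranges, and such a limit lies in an excursion if it has positive length. Conversely, there is no contact at time $t$, by Lemma~\ref{lem:events}. Hence $R_t$ is bounded away from zero on each compact subinterval of the interior of an excursion. For large $n$, the process $P_t$ has no zero there, so the subinterval lies in a single range. Both assertions follow.
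\end{proof}

Fix a countable dense set $\TT\subset(-\infty,T]$ containing $T$. By Skorohod's representation, we realize the $\cH_n$ and $W$ so that the rescaled $X_t$ converge almost surely for all $t\in\TT$. Given these variables, we sample the checks according to (E2). Along a subsequence, the rescaled $P_t$ and $Y_t$ then converge almost surely too, and Lemma~\ref{lem:comp} applies.

\subsection{Surplus edges}\label{sec:surplus}

\begin{lemma}\label{lem:trees}
Fix $t\le T$ and $S>0$. The probability that $G_t$ has a component inside $\{v_k:k\le Sb\}$ with at most $\delta b$ vertices and positive surplus tends to zero in the iterated limit.
\end{lemma}

\begin{proof}
Fix $\eps>0$. Consider the back edges born by time $t$ that are found in the first $Sb$ steps, at checks with $P_t\le\eps a$. By (E2), their expected number given $\cH_n$ is at most $\eps\,\OP(ab/\ell)=\eps\,\OP(1)$, uniformly in $\eps$.

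Suppose instead that $P_t>\eps a$ at some check of a step $k$ belonging to a component as in the statement. Then $P_t(k)\ge\eps a-\beta(k)$, and $P_t$ falls to zero within $\delta b$ steps. The limit $R_t$ has no negative jumps, so this event has probability tending to zero in the iterated limit. Now let $\eps\downarrow0$.
\end{proof}

We use the Poisson limit theorem for adapted events \cite{Fr74,DR78}. Suppose that each trial in a sequence produces at most one of finitely many types of success. Suppose that the largest conditional success probability tends to zero, and that the sum of the conditional probabilities of each type tends to a constant, both in probability. Then the counts converge to independent Poisson variables with these constants as means.

\begin{proposition}\label{prop:surplus}
Jointly with $W$, the variables $\SP(\sC_n(t,E))$, indexed by $t\in\TT$ and the excursions $E$ at time $t$, converge in law to the variables $N_t(E)$.
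\end{proposition}

\begin{proof}
Pass to a subsequence on which $a/b$ converges. By \eqref{eq:birth}, $\pi_n(t)a/b$ then has a finite limit $\eta(t)$. Fix $t\in\TT$ and a rational $s>0$, and put $k=\lfloor sb\rfloor$. By (E2), the number of back edges born by time $t$ and found in the first $k$ steps has compensator
\[
\Lambda_n(s,t)=\sum_{\text{checks}}\frac{P_t}{U}=\frac{1+\oP(1)}{\ell}\sum_{\text{checks}}P_t,
\]
where $P_t$ and $U$ are evaluated just before each check.

We compute this sum by counting crossings. The count $P_t$ starts at zero and moves by $\pm1$. Telescoping $\binom{P_t}2$ gives
\begin{equation}\label{eq:cross}
\sum_{\text{up-moves}}(P_t\text{ before the move})=\sum_{\text{down-moves}}(P_t\text{ after the move})+\binom{P_t(k)}2.
\end{equation}
The back edges account for $\OP(1)$ terms, each of size $\OP(a)$. Apart from these, there is one down-move in each step $j$ with $P_t(j-1)>0$, and there is one up-move at each check whose label is at most $t$.

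In the natural filtration of the algorithm, $\sum_{\text{checks}}P_t(\ind{\text{label}\le t}-\pi_n(t))$ is a martingale. Its predictable variation up to step $k$ is $\OP(a^2b)$, so it is $\oP(\ell)$. Therefore \eqref{eq:cross} becomes
\[
\pi_n(t)\sum_{\text{checks}}P_t=\sum_{j<k}P_t(j)+\tfrac12P_t(k)^2+\oP(\ell).
\]
Since $W$ is almost surely continuous at $s$, Proposition~\ref{prop:walk} gives, in probability,
\begin{equation}\label{eq:Lambda}
\Lambda_n(s,t)\to\Lambda(s,t):=\int_0^sR_t(h)\,\mathrm dh+\tfrac12\eta(t)R_t(s)^2.
\end{equation}
The individual conditional probabilities are $\OP(1/b)$, uniformly. Take a subsequence along which these limits hold almost surely, and condition on $W$ and all the $\cH_n$. Represent a back edge found at step $j$ by the point $(j/b,\text{its birth time})$. By the Poisson limit theorem, the counts in disjoint rectangles with rational first coordinates and second coordinates in $\TT\cup\{-\infty\}$ converge to independent Poisson variables. The limiting mean for $(0,s]\times(-\infty,t]$ is $\Lambda(s,t)$.

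Take finitely many distinct pairs $(t_j,E_j)$, with $E_j=[l_j,r_j]$. By Lemma~\ref{lem:sides}(a), any two of the rectangles $E_j\times(-\infty,t_j]$ are nested or disjoint. Enlarge the $E_j$ slightly to intervals $(l_j',r_j']$, with rationals $l_j'<l_j$ and $r_j'>r_j$, preserving these relations. The count in the $j$th enlarged rectangle is asymptotically Poisson with mean $\Lambda(r_j',t_j)-\Lambda(l_j',t_j)$. As the enlargement shrinks, this mean tends to $\int_{E_j}R_{t_j}$, because the quadratic term in \eqref{eq:Lambda} vanishes by \eqref{eq:ends}.

Fix $\delta>0$. For a small enlargement and large $n$, every other component of $G_{t_j}$ whose range meets $(l_j',r_j']$ has fewer than $\delta b$ vertices, by Lemma~\ref{lem:comp}. By Lemma~\ref{lem:trees}, the count therefore equals $\SP(\sC_n(t_j,E_j))$ with probability arbitrarily close to one.

The regions $\{(s,y):s\in E_j,\ y\le R_{t_j}(s)\}$ have areas $\int_{E_j}R_{t_j}$, and they are nested or disjoint in the same way as the rectangles. For such a family, the joint law of Poisson counts is a continuous function of their means. The limit is thus the joint law of the $N_{t_j}(E_j)$ given $W$.
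\end{proof}

\subsection{Late components and small components}\label{sec:small}

\begin{proposition}\label{prop:small}
The components of $G=G_T$ have the following properties.
\begin{enumerate}[\rm(a)]
\item For each $\delta>0$, all components with at least $\delta b$ vertices are explored within $\OP(b)$ steps.
\item In probability in the iterated limit, $\ b^{-2}\sum_{|\sC|\le\delta b}|\sC|\,e(\sC)\to1/(t_*-T)$.
\item In probability in the iterated limit, $\ b^{-1}\sum_{|\sC|\le\delta b}|\sC|\,\SP(\sC)\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $w_\sC=e(\sC)/b$. Then $\sum w_\sC=a/2$ and $|\sC|/b\le2w_\sC$. Given $G$, the root steps select the components in size-biased order with weights $w_\sC$. We realize this order by clocks $\zeta_\sC$ that, given $G$, are independent and exponential with rates $w_\sC$. Let $K(y)$ be the number of clocks that are at most $y$.

No excursion contains $0$. By Lemma~\ref{lem:comp} and the bound on $\beta$, the first component explored has weight $\oP(1)$. Since it is a size-biased pick, this means that $\E\sum_{w_\sC>\delta}w_\sC=o(a)$ for each $\delta>0$. Now
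\[
y(1-y\delta)\sum_{w_\sC\le\delta}w_\sC\le\E[K(y)\mid G]\le\frac{ya}2,\qquad\Var(K(y)\mid G)\le\frac{ya}2.
\]
Hence $K(y)/a\to y/2$ in probability. The number of components started by step $k$ is $Y_T(k)/2$. For regular $y$, Proposition~\ref{prop:walk} therefore gives
\begin{equation}\label{eq:hit}
\frac1b\sum_\sC|\sC|\ind{\zeta_\sC\le y}\to H(y)\quad\text{in probability},
\end{equation}
where $H$ refers to time $T$. These components have total surplus $\OP(1)$. In particular, $\sum w_\sC\ind{\zeta_\sC\le y}$ is tight.

We deduce that
\begin{equation}\label{eq:w2}
\sum_\sC w_\sC^2=\OP(1).
\end{equation}
The heaviest component has its clock below $y$ with conditional probability $1-e^{-y\max w_\sC}$, so $\max w_\sC$ is tight. Given $G$, the tight variable $\sum(w_\sC\wedge1)\ind{\zeta_\sC\le y}$ has variance at most its mean, and its mean is at least $(1-e^{-y})\sum(w_\sC\wedge1)^2$. By Chebyshev's inequality, this last sum is tight. This proves \eqref{eq:w2}.

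\smallskip\noindent\emph{Proof of (a).} Given $G$, the probability that some component has $w_\sC\ge\delta$ and $\zeta_\sC>y$ is at most $\delta^{-2}e^{-y\delta}\sum w_\sC^2$. By \eqref{eq:hit} and \eqref{eq:w2}, all components with $w_\sC\ge\delta$ are explored within $\OP(b)$ steps. This implies (a). It also shows that these components have total surplus $\OP(1)$. So, with high probability,
\[
\{\sC:w_\sC\le\delta/2\}\subset\{\sC:|\sC|\le\delta b\}\subset\{\sC:w_\sC\le2\delta\}.
\]
We may therefore prove (b) and (c) with the sums taken over $w_\sC\le\delta$.

\smallskip\noindent\emph{Proof of (b).} Fix a regular $y$, and let $\Sigma_\delta=b^{-1}\sum_{w_\sC\le\delta}|\sC|\ind{\zeta_\sC\le y}$. By \eqref{eq:hit} and Lemmas~\ref{lem:comp} and~\ref{lem:outside}(a), in probability in the iterated limit,
\[
\Sigma_\delta\to H(y)-\sum_{E\subset[0,H(y)]}|E|=\frac y{t_*-T}.
\]
Given $G$, the mean of $\Sigma_\delta$ is $(1+O(y\delta))\,y\,b^{-2}\sum_{w_\sC\le\delta}|\sC|e(\sC)$. This is $\OP(1)$ uniformly in $\delta\le1$, by \eqref{eq:w2}. The conditional variance is at most $2\delta$ times the conditional mean. This proves (b).

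\smallskip\noindent\emph{Proof of (c).} Fix $\Gamma>0$ and put $S=4\Gamma+2$. Consider the exploration for as long as at most $Sb$ half-edges are pending or dead. This period contains at most $Sb$ steps and at most $Sb$ checks, and $U\ge\ell/2$ throughout it when $n$ is large. Let $\beta^*$ be the number of back edges found in it. Given $\cH_n$, the variable $\beta^*$ is dominated by $\mathrm{Bin}(\lfloor Sb\rfloor,1\wedge2Q_S/\ell)$. By Proposition~\ref{prop:walk}, $\beta^*$ is bounded in $L^2$.

Let $\beta^*_\delta\le\beta^*$ be the total surplus of the components with $w_\sC\le\delta$ that are completed in this period. By Lemma~\ref{lem:trees} and the Cauchy--Schwarz inequality, $\E\beta^*_\delta\to0$ in the iterated limit.

Suppose that $\sum w_\sC^2\le\Gamma$, and fix a component with $w_\sC\le\delta\le1$. Given $G$, the events
\[
\{\zeta_\sC\le1\}\qquad\text{and}\qquad\Big\{\sum_{\sC'\ne\sC}w_{\sC'}\ind{\zeta_{\sC'}\le1}\le2\Gamma\Big\}
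\]
are independent. Their probabilities are at least $w_\sC/2$ and, by Markov's inequality, at least $1/2$. If both occur, $\sC$ is completed within the period. Hence
\[
\E[\beta^*_\delta\mid G]\ge\frac14\sum_{w_\sC\le\delta}w_\sC\,\SP(\sC)\qquad\text{on }\Big\{\sum w_\sC^2\le\Gamma\Big\}.
\]
Since $\Gamma$ is arbitrary, (c) follows from \eqref{eq:w2}.
\end{proof}

These estimates at time $T$ control all earlier times. For $q$ as in Theorem~\ref{thm:main}, put
\[
\Delta_n(\delta)=\sup_{t\le T}\sum_{(x,y)\in\bZ_n(t),\ x\le\delta}(x^q+xy).
\]
Each component of $G_t$ lies in a component of $G$. The sizes and the surpluses of disjoint connected subgraphs add up to at most those of the component containing them. So, for every $\delta'>0$,
\begin{equation}\label{eq:uniform}
\Delta_n(\delta)\le\sum_{(x,y)\in\bZ_n(T),\ x\le\delta'}(x^q+xy)+\sum_{(x,y)\in\bZ_n(T),\ x>\delta'}(\delta^{q-1}x+\delta y).
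\end{equation}
For fixed $\delta'$ and $\delta\le1$, the second sum is $\delta\,\OP(1)$, by (a). The first sum is small for small $\delta'$, by (b), (c) and $|\sC|^2\le2|\sC|e(\sC)$. This is where we use that $q>2$ or $t_*=\infty$. Thus
\begin{equation}\label{eq:tails}
\Delta_n(\delta)\to0\quad\text{in probability in the iterated limit.}
\end{equation}

\subsection{Convergence of the process}\label{sec:process}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Skorohod's representation, along a subsequence, to the variables in Propositions~\ref{prop:walk} and~\ref{prop:surplus}. Include also the variables $\Delta_n(1/m)$ and the rescaled numbers of steps in Proposition~\ref{prop:small}(a) for $\delta=1/m$, where $m\ge1$. By Lemma~\ref{lem:comp} and \eqref{eq:tails}, we obtain a coupling with $(W,\Pi)$ in which the following hold almost surely.
\begin{enumerate}[(P1)]
\item For $t\in\TT$ and each excursion $E$ at time $t$, the range of $\sC_n(t,E)$ tends to $E$, and its surplus is eventually $N_t(E)$.
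\item For $t\in\TT$ and $\delta>0$, only finitely many excursions have $|E|\ge\delta$. For large $n$, every component of $G_t$ with at least $\delta b$ vertices is $\sC_n(t,E)$ for one of them.
\item $\lim_{\delta\downarrow0}\limsup_n\Delta_n(\delta)=0$.
\end{enumerate}
We fix such a realization, on which Lemmas~\ref{lem:events} and~\ref{lem:sides} also hold, and argue deterministically.

By (P1) and Fatou's lemma, the sum of $x^q+xy$ over the points of $\bZ(t)$ with $x<\delta$ is at most $\limsup_n\Delta_n(\delta)$, for $t\in\TT$. By Lemma~\ref{lem:sides}, the same bound holds for $\bZ(t)$ and $\bZ(t-)$ at every $t\le T$. In particular, these multisets belong to $\U_q$. Given $\eps>0$, we can therefore choose $\delta$ such that the points with $x\le\delta$ satisfy
\begin{equation}\label{eq:negl}
\Big(\sum x^q\Big)^{1/q}+\sum xy\le\eps
\end{equation}
in all of these multisets, and also in all $\bZ_n(t)$ for large $n$.

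Fix $t\in[T_0,T]$, and let $E_1,\dots,E_m$ be the excursions at time $t$ of length at least $\delta/2$. Choose $0<\eps'<\delta/8$ with $\eps'\sum_j(2+N_t(E_j))\le\eps$. Take $t^-<t\le t^+$ in $\TT$, with $t^+>t$ unless $t=T$, so close to $t$ that the following hold.
\begin{itemize}
\item The $E_j$ lie in distinct excursions $E_j^+$ at time $t^+$, with $|E_j^+|\le|E_j|+\eps'$ and $N_{t^+}(E_j^+)=N_t(E_j)$.
\item Each piece $F$ of each $E_j$ contains an excursion $F^-$ at time $t^-$, with $|F^-|\ge|F|-\eps'$ and $N_{t^-}(F^-)=N_{t-}(F)$.
\item All excursions at time $t^+$ other than the $E_j^+$ are shorter than $\delta$.
\end{itemize}
The first two requirements can be met by Lemma~\ref{lem:sides}. Suppose that the third failed along a sequence $t^+\downarrow t$. The offending excursions lie in finitely many excursions at time $T$, so they accumulate at an interval of length at least $\delta$. By \eqref{eq:flat}, $I_t$ is constant on this interval. They would then overlap some $E_j$, which is a contradiction.

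Let $n$ be large and $t'\in[t^-,t^+]$. Call a component of $G_{t'}$ \emph{principal} if it contains one of the $\sC_n(t^-,F^-)$. It then lies in the corresponding $\sC_n(t^+,E_j^+)$. By (P1), at most $4\eps'b$ vertices of $\sC_n(t^+,E_j^+)$ lie outside the $\sC_n(t^-,F^-)$. Together with (P2), this shows that every non-principal component has fewer than $\delta b$ vertices. For each $j$ there are three cases.
\begin{enumerate}[1.]
\item $E_j$ has no event at time $t$. Then it has one principal component, whose surplus is $N_t(E_j)$ throughout $[t^-,t^+]$.
\item $E_j$ has an activation. Then it has one principal component, whose surplus rises from $N_t(E_j)-1$ to $N_t(E_j)$ at a single time.
\item $E_j$ has a contact, with pieces $F_1$ and $F_2$. Then it has two principal components, which merge at a single time. We have $N_t(E_j)=N_{t-}(F_1)+N_{t-}(F_2)$, and surplus is monotone and superadditive. So the surpluses are $N_{t-}(F_1)$ and $N_{t-}(F_2)$ before the merger, and $N_t(E_j)$ after it.
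\end{enumerate}
In each case, the rescaled sizes are within $4\eps'$ of the lengths of the corresponding pieces or excursion. By Lemma~\ref{lem:events}, at most one $j$ falls under case 2 or case 3. Using \eqref{eq:negl}, we find a time $\tau_n$ such that, for $t'\in[t^-,t^+]$,
\begin{equation}\label{eq:local}
\mathrm d_q(\bZ_n(t'),\bZ(t-))\le6\eps\ \text{ if }t'<\tau_n,\qquad\mathrm d_q(\bZ_n(t'),\bZ(t))\le6\eps\ \text{ if }t'\ge\tau_n.
\end{equation}
The same argument applies to the excursions at time $t'$ in place of the components of $G_{t'}$, and then the change occurs at $t$ itself. So $\bZ$ is c\`adl\`ag in $\U_q$, with left limits $\bZ(t-)$. By Lemma~\ref{lem:events}, it is almost surely continuous at each fixed time, and in particular at $T_0$ and $T$.

We finish with the criterion of \cite[Proposition~3.6.5]{EK}. C\`adl\`ag paths $z_n$ converge to $z$ in the $J_1$-topology if, whenever $s_n\to t$ and $s_n'\to t$:
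\begin{enumerate}[(a)]
\item the distance from $z_n(s_n)$ to $\{z(t-),z(t)\}$ tends to zero;
\item if $z_n(s_n)\to z(t)$ and $s_n'\ge s_n$, then $z_n(s_n')\to z(t)$;
\item if $z_n(s_n)\to z(t-)$ and $s_n'\le s_n$, then $z_n(s_n')\to z(t-)$.
\end{enumerate}
All three follow from \eqref{eq:local}. Indeed, if $\bZ(t-)\ne\bZ(t)$ and $\eps$ is small, the hypotheses of (b) and (c) force $s_n\ge\tau_n$ and $s_n<\tau_n$ respectively. This proves (ii). Evaluating at $T$ proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Take $T=t$. We have $|\sC|(|\sC|-1)=|\sC|e(\sC)-|\sC|\SP(\sC)$. By Proposition~\ref{prop:small}(b) and (c), the components with $|\sC|\le\delta b$ contribute $1/(t_*-t)$ in the iterated limit. By (P1) and (P2), the others contribute $\sum_E|E|^2$, which is finite by \eqref{eq:w2}. This proves the limit.

The map $z\mapsto\sum(x\wedge\delta)^2$ is continuous on $\U_2$. Convergence in distribution in $\U_2$ would therefore force $b^{-2}\sum_{|\sC|\le\delta b}|\sC|^2\to0$ in the iterated limit, which is false when $t_*<\infty$. When $t_*=\infty$, Theorem~\ref{thm:main} applies with $q=2$.
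\end{proof}

\section{The scale-free regime}\label{sec:sf}

We return to the notation of Section~\ref{sec:results}. The limit $\bZ$ depends on the degrees only through $c$, so we can identify it from one convenient degree sequence.

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
Fix $m$ and let $M\to\infty$. Take hubs of degrees $\lfloor c_iM^2\rfloor$, for those $i\le m$ with $c_i>0$. Add vertices of degree one until $\ell=2M^3$. The first two factorial moments show that hubs $i\ne j$ share $(1+\oP(1))c_ic_jM/2$ edges, and that hub $i$ has $(1+\oP(1))c_i^2M/4$ loops.

Percolate with $p=2u/M$, jointly for finitely many $u>0$. The graph on the hubs converges in law to the restriction of $\mathbb G_c(u)$ to $\{1,\dots,m\}$. Hub $i$ retains $(1+\oP(1))2Muc_i$ edges, and all but $\OP(1)$ of them lead to leaves. A component without a hub has at most two vertices. So the pairs $(|\sC|/(2M),\SP(\sC))$ converge to the pairs $(u\sum_{i\in\sC}c_i,\SP(\sC))$ of the restricted graph.

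As $m\to\infty$, the components of the restricted graph increase to those of $\mathbb G_c(u)$. The weights of the latter are almost surely square-summable \cite[Proposition~5]{A97}. Let $m=m(M)\to\infty$ sufficiently slowly. Then the rescaled pairs converge to $\{(ux,y):(x,y)\in\mathbf A_c(u)\}$, jointly in the chosen $u$, as point processes on $(0,\infty)\times\{0,1,\dots,\infty\}$.

Since $\sum c_i^3=1$, these degree sequences have $a\sim M^2$, $b\sim2M$ and $\sigma_2/a^2\to t_*$. They satisfy Assumption~\ref{ass} with limit $c$. Moreover, $\nu\to\infty$ and $t_n(2u/M)\to t_*-1/u$. By Theorem~\ref{thm:main}(ii) and continuity at fixed times, the same point processes converge jointly to $\bZ(t_*-1/u)$. The two limits therefore agree in law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sf}]
Since $\sum d_i^2/\sigma_2=1+1/\nu\to1$, we have $\bd/\sqrt{\sigma_2}\to\vartheta$ in $\ell^2$, and hence in $\ell^3$. Thus $a\sim\|\vartheta\|_3\sqrt{\sigma_2}$, and Assumption~\ref{ass} holds with
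\[
c=\vartheta/\|\vartheta\|_3,\qquad\kappa=0,\qquad t_*=\|\vartheta\|_3^{-2}=\lim\sigma_2/a^2.
\]
The time change $t_n(\lambda/\nu)=(1-1/\lambda)\sigma_2/a^2$ converges uniformly on $[\lambda_0,\lambda_1]$ to the strictly increasing function $t_*-1/u$, where $u=\lambda/t_*$. Furthermore,
\[
uc_ic_j=\lambda\vartheta_i\vartheta_j,\qquad\frac{\sqrt{\sigma_2}}{\lambda\ell}\,bu\to\|\vartheta\|_3.
\]
The convergence for $q>2$ follows from Theorems~\ref{thm:main} and~\ref{thm:ident}. Its failure for $q=2$ follows from Theorem~\ref{thm:pairs}.

For the last assertion, fix $T\in(t_*(1-1/\lambda_1),t_*)$ and consider the components of $\CM(\bd,p_n(T))$. In probability,
\[
\frac2{b^2}\sum_\sC e(\sC)=(1+\oP(1))\frac{p_n(T)\ell}{b^2}=\frac{1+\oP(1)}{\sigma_2/a^2-T}\to\frac1{t_*-T}.
\]
The components with more than $\delta b$ vertices contain only $\OP(b)$ edges. Subtracting this limit from Proposition~\ref{prop:small}(b) gives, in the iterated limit,
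\[
\frac1{b^2}\sum_{|\sC|\le\delta b}(|\sC|-2)\,e(\sC)\to0.
\]
The components with one vertex have $e(\sC)=\SP(\sC)$, so they are negligible by Proposition~\ref{prop:small}(c). For $|\sC|\ge3$, we have $(|\sC|-2)e(\sC)\ge\frac29|\sC|^2$. Hence $b^{-2}\sum_{3\le|\sC|\le\delta b}|\sC|^2\to0$ in the iterated limit. With Proposition~\ref{prop:small}(c), this also shows that all but $\oP(b^2)$ edges are isolated edges, as stated in Remark~\ref{rem:DHL}.

A component with at least three vertices at a time $t\le T$ lies in such a component at time $T$. So \eqref{eq:uniform} and \eqref{eq:tails} hold with $q=2$ once the components with at most two vertices are omitted. The proof of Theorem~\ref{thm:main} uses the restriction on $q$ only through \eqref{eq:tails}, and so it applies unchanged.
\end{proof}

\end{document}
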